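\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\id}{\mathrm{id}}

\title[Free L\'evy processes with an initial distribution]{The nonlinear free L\'evy-Khinchine formula for an arbitrary initial distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A free L\'evy process of the second kind has free increments and time homogeneous transition probabilities. Biane parametrised these processes when they start from $0$. We remove this assumption. Apart from the Cauchy processes, and up to sign, the Voiculescu transforms of the marginals are $\Psi(h(z)-t)-z$, where $\Psi$ is one of Biane's conformal maps and $h$ maps the upper half-plane into a domain determined by $\Psi$. We determine the pairs $(\Psi,h)$ which occur, and describe the possible initial distributions. We also treat every initial distribution on the circle and on the positive half-line.
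\end{abstract}

\maketitle

\section{Introduction}

Let $(X_t)_{t\ge0}$ be a real process with independent increments, and let $\mu_{s,t}$ be the distribution of $X_t-X_s$. The transition probability from time $s$ to time $t$ is $x\mapsto\delta_x*\mu_{s,t}$. It is homogeneous in time exactly when the increments are, and the L\'evy-Khinchine formula classifies the processes with this property. The distribution of $X_0$ can be chosen at will.

When independence is replaced by freeness the process is still Markov, as Biane showed in \cite{B1}, but its transition kernel depends on the distribution $\mu_s$ of $X_s$ as well as on $\mu_{s,t}$. There are therefore two kinds of free L\'evy processes. Those with homogeneous increments are classified by the free L\'evy-Khinchine formula of Bercovici and Voiculescu \cite{BV}. Those with homogeneous transition probabilities are said to be of the second kind. For them the initial distribution is part of the problem, since changing it changes the kernels.

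In \cite{B1} a process of the second kind is encoded by a Nevanlinna function $\varphi$ and its initial distribution $\mu$, subject to a condition of analytic continuation at each time $t>0$. The case $\mu=\delta_0$ has been studied further. Franz \cite{F} related it to monotone convolution semigroups, Anshelevich \cite{A} computed the Markov generators, and Wang \cite{W} ruled out nontrivial centred processes with finite variance. Finally Biane \cite{B2} solved the conditions for $\mu=\delta_0$. His nonlinear free L\'evy-Khinchine formula reads $\varphi=-\Psi'\circ\Psi^{-1}$, where $\Psi$ is a conformal map of the upper half-plane $\C^+$ with $\Im\Psi'>0$ and $\Psi(\C^+)\supset\C^+$.

In this paper we solve them for every $\mu$. To $\Psi$ we attach the largest domain $D$, stable under translations to the left, on which $\Im\Psi'>0$. We prove (Theorem \ref{main}) that if the increments are not Cauchy distributed or deterministic, then either $X$ or $-X$ has marginals with Voiculescu transforms
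\begin{equation}\label{intro}
\varphi_{\mu_t}(z)=\Psi(h(z)-t)-z,\qquad h:\C^+\to D\ \text{ analytic},
\end{equation}
and we characterise the maps $h$ which occur. The case of \cite{B2} is $h=\Psi^{-1}$. For a given $\varphi$, the possible initial distributions are recognised by the positivity of a single Pick kernel. We also describe, by a factorisation property, the measures from which some nontrivial process can start (Theorem \ref{initial}). Free infinite divisibility is neither necessary nor sufficient for this.

The construction of $\Psi$ by linearising the flow of $\varphi$ is taken from \cite{B2}. The new point is that $h$, at first defined only near infinity, continues to all of $\C^+$ without leaving $D$. The only possible obstruction is a period of $\Psi'$. It never arises for additive convolution, but on the half-line it is precisely what allows an initial distribution to have an atom at $0$.

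Section 2 collects the background. Section 3 contains the continuation lemma and an inversion lemma. The additive processes are classified in section 4, and the multiplicative ones in section 5. Statements of \cite{B2} are quoted from its arXiv version.

\section{Preliminaries}

\subsection{Analytic functions on the half-plane}

\subsubsection{Transforms of measures}
For a probability measure $\mu$ on $\R$ put $1/F_\mu(z)=\int(z-x)^{-1}\mu(dx)$. The functions $F_\mu$ are exactly the analytic self-maps $F$ of $\C^+$ with $F(iy)/iy\to1$ as $y\to+\infty$, and they satisfy $\Im F_\mu(z)\ge\Im z$. Each has an inverse on a truncated cone around the imaginary axis. The Voiculescu transform $\varphi_\mu(z)=F_\mu^{-1}(z)-z$ satisfies $\varphi_{\lambda\boxplus\mu}=\varphi_\lambda+\varphi_\mu$. See \cite{BV} for these facts.

\subsubsection{Nevanlinna functions}
As in \cite{B2}, a Nevanlinna function is an analytic map $f:\C^+\to\C^-\cup\R$. The measure $\mu$ is freely infinitely divisible if and only if $\varphi_\mu$ continues to such a function \cite{BV}. A nonconstant Nevanlinna function takes its values in $\C^-$. If $f$ or $-f$ is a Nevanlinna function, then $f(z)/z$ has a finite nontangential limit at infinity, and the Schwarz-Pick lemma gives
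\begin{equation}\label{SP}
|f'(z)|\le\frac{|\Im f(z)|}{\Im z},\qquad |f(z)|\le C\,\frac{1+|z|^2}{\Im z}.
\end{equation}
We use the Nevanlinna-Pick theorem in this form: given points $z_j,w_j\in\C^+$, indexed by any set, there is an analytic self-map of $\C^+$ sending each $z_j$ to $w_j$ if and only if the kernel $(w_i-\bar w_j)/(z_i-\bar z_j)$ is positive semidefinite.

\subsubsection{Starlike domains}\label{prim}
In this paper a domain $E$ is called \emph{starlike} if $E-t\subset E$ for all $t\ge0$. A function on a convex domain is univalent if its derivative takes its values in an open half-plane bounded by a line through $0$. If $-R'$ is a nonzero Nevanlinna function, then $R$ maps $\C^+$ conformally onto a starlike domain, and every starlike domain other than $\C$ is obtained in this way (\cite[Proposition 3.3]{B2}, see also \cite{BP}).

\subsection{Processes of the second kind}
A process with free increments is described by weakly continuous families $(\mu_t)_{t\ge0}$ and $(\mu_{s,t})_{0\le s\le t}$ with $\mu_{t,t}=\delta_0$, $\mu_s\boxplus\mu_{s,t}=\mu_t$ and $\mu_{s,t}\boxplus\mu_{t,u}=\mu_{s,u}$. By \cite{B1} there are analytic self-maps $F_{s,t}$ of $\C^+$ with $F_{\mu_t}=F_{\mu_s}\circ F_{s,t}$, and the transition probability from $x$ at time $s$ to time $t$ has Cauchy transform $1/(F_{s,t}(z)-x)$. The process is of the second kind if $F_{s,t}=F_{t-s}$ depends only on $t-s$. We start from the following result, \cite[Theorem 4.5]{B1}, restated as \cite[Theorem 2.2]{B2}.

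\begin{theorem}[Biane]\label{biane}
For a process of the second kind there is a Nevanlinna function $\varphi$ with $\varphi(iy)/y\to0$ such that
\begin{equation}\label{flow}
\partial_tF_t+\varphi(F_t)=0,\qquad F_0=\id.
\end{equation}
Conversely, such a function $\varphi$ generates by \eqref{flow} a semigroup of self-maps of $\C^+$. This semigroup comes from a process of the second kind with $\mu_0=\mu$ if and only if, for each $t>0$, the function $\varphi\circ F_t^{-1}\circ F_\mu^{-1}$ continues to a Nevanlinna function $g_t$.
\end{theorem}

We then say that $(\varphi,\mu)$ is \emph{admissible}. The condition can be written
\begin{equation}\label{adm}
g_t\circ F_\mu\circ F_t=\varphi\quad\text{on }\C^+,
\end{equation}
and by Montel's theorem it then holds for $t=0$ too. If $\varphi$ is constant, every $\mu$ is admissible and the increments have Cauchy or Dirac distributions. We call these processes \emph{trivial}. Replacing $X$ by $-X$ preserves the class of processes of the second kind and changes $\varphi$ into $\check\varphi(z)=-\overline{\varphi(-\bar z)}$.

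\section{Continuation and inversion of analytic maps}

\subsection{The maximal starlike domain}
An open set which is stable under left translations is connected as soon as the imaginary parts of its points form an interval, since two points can be joined by going far enough to the left. Hence \emph{the intersection of two starlike domains is connected}. A starlike domain is simply connected, its complement being a union of half-lines.

\begin{definition}
Let $\psi$ be a nonconstant analytic map from a starlike domain $\Omega$ to $\C^-$. We denote by $D_\psi$ the union of the starlike domains containing $\Omega$ to which $\psi$ extends analytically with values in $\C^-$.
\end{definition}

The extensions are compatible, so $\psi$ extends to the starlike domain $D_\psi$. By Liouville's theorem $D_\psi\ne\C$. A \emph{period} of $\psi$ is a number $c\ne0$ such that $D_\psi\cap(D_\psi-c)$ is nonempty and $\psi(w+c)=\psi(w)$ on this set. If $c$ is a period, so is $-c$.

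\subsection{A continuation lemma}

\begin{lemma}\label{cont}
Let $\psi$ be as above and without period, and put $D=D_\psi$. Let $B$ be a disc in a domain $U$, and let $h:B\to D$ be analytic and nonconstant. Assume that for each $t\ge0$ the function $\psi(h-t)$ extends to an analytic map $g_t:U\to\C^-$. Then $h$ extends to an analytic map from $U$ to $D$.
\end{lemma}

\begin{proof}
By the theorems of Montel and Vitali, $t\mapsto g_t$ is continuous for locally uniform convergence on $U$. On $B$ we have $g_s'=-h'\,\partial_sg_s$, therefore
\begin{equation}\label{transport}
(g_0-g_t)\,h'=\int_0^tg_s'\,ds .
\end{equation}
Since $\psi$ is not constant, $g_t\not\equiv g_0$ for some $t$. Thus $h'$ extends to a meromorphic function $m\not\equiv0$ on $U$. Let $U'$ be the domain obtained by removing the zeros and poles of $m$.

The germs of primitives of $m$ form a covering space of $U'$. Call such a germ $h_1$ \emph{good} if it takes its values in $D$ and $g_t=\psi(h_1-t)$ for all $t\ge0$. The good germs form a nonempty open set. We show that this set is closed.

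Let a germ $h_1$ at $z_1$ be a limit of good germs. Choose a disc $\Delta$ centred at $h_1(z_1)$ on which $h_1^{-1}$ is defined, and put $f_t=g_t\circ h_1^{-1}$. There is a disc $\Delta_0\subset\Delta\cap D$ on which $f_t(w)=\psi(w-t)$ for all $t$. For small $s>0$ the identity
$$f_{t+s}(w)=f_t(w-s)$$
holds on $\Delta_0\cap(\Delta_0+s)$, hence on the connected set $\Delta\cap(\Delta+s)$. Since $\Delta$ is convex, subdividing $s$ gives the identity on $\Delta\cap(\Delta+s)$ for every $s\ge0$. Consequently $\psi_1(w-t)=f_t(w)$ defines an analytic map $\psi_1$ from the starlike domain $E=\bigcup_{t\ge0}(\Delta-t)$ to $\C^-$. It agrees with $\psi$ on $\Delta_0$, hence on the connected set $E\cap D$. By maximality $E\subset D$, and so $h_1$ is good.

It follows that there is a good germ above every point of $U'$. Two good germs at the same point differ by a constant $c$, and $\psi(w+c)=\psi(w)$ on an open subset of the connected set $D\cap(D-c)$. As $\psi$ has no period, $c=0$. The good germs thus define an analytic map $U'\to D$ which extends $h$. Since $D$ is conformally a disc, its isolated singularities are removable, and by the maximum principle the values there still lie in $D$.
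\end{proof}

\subsection{Inverses of reciprocal Cauchy transforms}
The next lemma recognises the analytic functions on $\C^+$ which continue some $F_\mu^{-1}$. When its inequality holds on the whole half-plane, it reduces to the global inversion theorem of Belinschi and Bercovici \cite{BB1}.

\begin{lemma}\label{inv}
Let $H$ be analytic on $\C^+$ with $H(iy)/iy\to1$, and let $V$ be the component of $\{\Im H>0\}$ which contains $iy$ for large $y$. There is a probability measure $\mu$ with $H\circ F_\mu=\id$ if and only if $\Im H(z)\le\Im z$ on $V$. In that case $F_\mu$ is the inverse of $H:V\to\C^+$.
\end{lemma}

\begin{proof}
Suppose that $\mu$ exists. The domain $F_\mu(\C^+)$ contains $iy$ for large $y$, so it lies in $V$. It is closed in $V$: if $F_\mu(w_n)\to z\in V$, then $w_n\to H(z)\in\C^+$ and $z=F_\mu(H(z))$. Hence $F_\mu(\C^+)=V$, and the inequality follows from $\Im F_\mu(w)\ge\Im w$.

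Conversely, assume the inequality. Let $u=\Im H$ on $V$ and $u=0$ elsewhere. This function is continuous and subharmonic on $\C$, and $u(z)\le|z|$. By the minimum principle $V$ is simply connected. Let $f$ map the unit disc conformally onto $V$. Then $u\circ f$ is the Poisson integral of a nonzero positive measure $\sigma$. Along almost every radius $f$ has a finite limit, lying in $\partial V$, so that $u\circ f$ tends to $0$. Thus $\sigma$ is singular.

Suppose that $\sigma$ is not a point mass. Choose two radii as above which cut the circle into two open arcs of positive mass. Their images form a bounded crosscut, which divides $V$ into domains $V_1,V_2$. On it $u<M$ for some $M>0$. Since $\sigma$ is singular, $u$ is unbounded on both $V_1$ and $V_2$. Then $(u-M)^+1_{V_1}$, $(u-M)^+1_{V_2}$ and $(\Im z)^-$ are three nonconstant nonnegative subharmonic functions on $\C$, positive on disjoint sets. By the Denjoy-Carleman-Ahlfors theorem \cite[Chapter 8]{H} their sum has order at least $3/2$. This is impossible, as the sum is $O(|z|)$.

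So $\sigma$ is a point mass, $H\circ f$ is a M\"obius map onto $\C^+$, and $H:V\to\C^+$ is conformal. Its inverse $F$ satisfies $F(H(iy))=iy$ for large $y$. The nontangential limit of $F(z)/z$ is therefore $1$, and $F=F_\mu$ for some $\mu$.
\end{proof}

\section{Additive processes with an arbitrary initial distribution}

\subsection{Biane's conformal maps}
If $\varphi$ is a nonconstant Nevanlinna function and $\Phi$ is a primitive of $-1/\varphi$, then $\Phi$ is univalent and \eqref{flow} gives
\begin{equation}\label{abel}
\Phi\circ F_t=\Phi+t.
\end{equation}
Let $\cB$ be the set of analytic functions $\Psi$ on $\C^+$ such that $\Im\Psi'>0$ and $\Psi(\C^+)\supset\C^+$. For $\Psi\in\cB$ we write $\psi=-\Psi'$, and we denote by $\Phi$ the restriction of $\Psi^{-1}$ to $\C^+$. The function $\psi$ is not constant, because a half-plane containing $\C^+$ is horizontal. We continue $\psi$ and $\Psi$ to $D=D_\psi$.

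The class $\cB$ is made explicit in \cite[Proposition 3.6]{B2}. A nonconstant Nevanlinna function $\psi(z)=\alpha z+\beta+\int\frac{1+uz}{z-u}\nu(du)$ comes from an element of $\cB$ if and only if $\int_0^\infty u^2\nu(du)<\infty$ and either $\alpha<0$ or $\beta+\int u\,\nu(du)<0$. Our proofs do not use this description.

\begin{lemma}\label{basic}
Let $\Psi\in\cB$ and $\varphi=\psi\circ\Phi$. Then $\Phi'=-1/\varphi$, $\varphi(iy)/y\to0$ and $\Im\Phi(iy)\to+\infty$. Moreover $\psi$ has no period.
\end{lemma}

\begin{proof}
The first claim is the chain rule. By \eqref{SP},
\begin{equation}\label{height}
\Im\Phi(iy)\ge y/|\varphi(iy)|.
\end{equation}
If $|\varphi(iy)|\sim ay$ with $a>0$, then $\Phi(iy)=O(\log y)$ and $\Im\Phi(iy)$ is bounded away from $0$. Applying \eqref{SP} to $\psi$ gives $\varphi(iy)=O(\log^2y)$, a contradiction. So $\varphi(iy)/y\to0$, and \eqref{height} shows that $\Im\Phi(iy)\to+\infty$.

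A nonreal period would extend $\psi$ from $\C^+$ to an entire function with values in $\C^-$, which is impossible. If $c>0$ were a period, then $\Psi(w+c)-\Psi(w)$ would be a constant $d\in\C^+$. The domain $\Psi(\C^+)$ would contain $\C^+-nd$ for all $n$, so it would be $\C$. This contradicts the univalence of $\Psi$.
\end{proof}

\subsection{Solution of the admissibility conditions}

\subsubsection{}\label{toPsi}
Let $(\varphi,\mu)$ be admissible, with $\varphi$ nonconstant. We first construct $\Psi$, following the idea of \cite[section 4.2]{B2}. The Nevanlinna functions $f_t=g_t\circ F_\mu$ satisfy $f_t\circ F_t=\varphi$. They are nonconstant, and $f_{t+s}\circ F_s=f_t$, because both sides give $\varphi$ when composed with $F_t$.

Let $\Phi$ be a primitive of $-1/\varphi$ and let $I$ be the interval $\Im\Phi(\C^+)$. By \eqref{abel} and the univalence of $\Phi$, the formula
\begin{equation}\label{defpsi}
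\psi(\Phi(z)-t)=f_t(z),\qquad z\in\C^+,\ t\ge0,
\end{equation}
defines a nonconstant analytic map from $\{w:\Im w\in I\}$ to $\C^-$. By Liouville's theorem $I\ne\R$. Replacing $\varphi$ by $\check\varphi$ changes $\Phi(z)$ into $\overline{\Phi(-\bar z)}$, and $I$ into $-I$. We may therefore assume that $I$ is bounded below and, adding a constant to $\Phi$, that $\inf I=0$. Then \eqref{height} holds and $I=(0,\infty)$.

Let $\Psi$ be the primitive of $-\psi$ on $\C^+$ with $\Psi(\Phi(i))=i$. Since $\psi\circ\Phi=\varphi$, we have $(\Psi\circ\Phi)'=1$. Thus $\Psi\circ\Phi=\id$ and $\Psi\in\cB$. By Lemma \ref{basic}, $\varphi$ and $\check\varphi$ cannot both come from $\cB$: for one of them $\Im\Phi(iy)$ tends to $+\infty$, and for the other it tends to $-\infty$.

\subsubsection{}\label{toh}
Now let $\Psi$ be any element of $\cB$, let $\varphi=\psi\circ\Phi$, and assume that $(\varphi,\mu)$ is admissible. By \eqref{adm} and \eqref{abel}, $g_t\circ F_\mu=\psi(\Phi-t)$ on $F_t(\C^+)$, hence on $\C^+$. Put $h=\Phi\circ F_\mu^{-1}$ on a disc where $F_\mu^{-1}$ is defined. On this disc $g_t=\psi(h-t)$ for all $t\ge0$. Lemmas \ref{cont} and \ref{basic} extend $h$ to an analytic map
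\begin{equation}\label{hdef}
h:\C^+\to D\quad\text{with}\quad h\circ F_\mu=\Phi.
\end{equation}

Conversely, assume that \eqref{hdef} holds. As $D$ is starlike, $g_t=\psi(h-t)$ is a Nevanlinna function, and it satisfies \eqref{adm} by \eqref{abel}. So $(\varphi,\mu)$ is admissible. Since $F_{\mu_t}=F_\mu\circ F_t$, we get $h\circ F_{\mu_t}=\Phi+t$. Therefore $\Psi(h-t)\circ F_{\mu_t}=\id$, which is \eqref{intro}.

\subsubsection{}\label{whichh}
It remains to eliminate $\mu$ from \eqref{hdef}. Call an analytic map $h:\C^+\to D$ \emph{normalised} if, with $H=\Psi\circ h$,
\begin{enumerate}
\item[(a)] $h(iy)\in\C^+$ for large $y$, and $H(iy)/iy\to1$;
\item[(b)] $\Im H(z)\le\Im z$ on the component of $\{\Im H>0\}$ containing $iy$ for large $y$.
\end{enumerate}
If \eqref{hdef} holds, then $h=\Phi\circ F_\mu^{-1}$ on a truncated cone and $H\circ F_\mu=\id$. So $h$ is normalised, by Lemma \ref{inv}. Conversely, if $h$ is normalised, that lemma gives a measure $\mu$ with $F_\mu(H(iy))=iy$ for large $y$. By (a), $h(iy)=\Phi(H(iy))$. Thus $h\circ F_\mu=\Phi$ along the curve $H(iy)$, hence everywhere.

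\subsection{The formula}
We can now state the main result.

\begin{theorem}\label{main}
Let $X$ be a nontrivial free L\'evy process of the second kind, with any initial distribution. For exactly one of the processes $X$ and $-X$ there are $\Psi\in\cB$ and a normalised map $h:\C^+\to D$ such that $\varphi=\psi\circ\Phi$ and
$$\varphi_{\mu_t}(z)=\Psi(h(z)-t)-z,\qquad\varphi_{\mu_{s,t}}(z)=\Psi(h(z)-t)-\Psi(h(z)-s).$$
Conversely, every such pair $(\Psi,h)$ defines a nontrivial process of the second kind.

Moreover, fix $\Psi\in\cB$ and a conformal map $R$ of $\C^+$ onto $D$, and put $K=R^{-1}\circ\Phi$. For a probability measure $\mu$ the following are equivalent.
\begin{enumerate}
\item The pair $(\psi\circ\Phi,\mu)$ is admissible.
\item The function $\Phi\circ F_\mu^{-1}$ continues to an analytic map from $\C^+$ to $D$.
\item The kernel $\dfrac{K(z)-\overline{K(w)}}{F_\mu(z)-\overline{F_\mu(w)}}$ is positive semidefinite on $\C^+$.
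\end{enumerate}
\end{theorem}

\begin{proof}
Everything except (3) was proved in \ref{toPsi}--\ref{whichh}. Condition (2) says that $K=k\circ F_\mu$ for an analytic self-map $k=R^{-1}\circ h$ of $\C^+$. By the Nevanlinna-Pick theorem this is equivalent to (3).
\end{proof}

For $\mu=\delta_0$ condition (2) always holds, and we recover \cite[Theorem 4.1]{B2}. The alternative between $X$ and $-X$ does not appear in that statement, but it is needed: $\varphi(z)=-\sqrt z$ comes from $\cB$, so its mirror image $-i\sqrt z$ is admissible with $\delta_0$ and does not.

One has $D=\C^+$ unless $\psi$ continues across a half-line $(-\infty,a)$ with values in $\C^-$, which forces $\nu$ to have a positive analytic density there. When $D=\C^+$, condition (2) takes a simple form:
\begin{equation}\label{generic}
z+\varphi_\mu(z)\ \text{ continues analytically to $\C^+$, with values in $\Psi(\C^+)$.}
\end{equation}

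\subsection{Examples}\label{examples}

\subsubsection{}
Let $\varphi(z)=-z^\rho$ with $0<\rho<1$. Then $\Phi(z)=z^{1-\rho}/(1-\rho)$ and $\psi(w)=-((1-\rho)w)^\gamma$, where $\gamma=\rho/(1-\rho)$. By \ref{toPsi} a process exists only if $\gamma\le1$. So the correct range is $\rho\le1/2$, rather than the range $\rho<1$ quoted in \cite{B2}.

For $\rho\le1/2$ we have $D=\{0<\arg w<\min(2\pi,\pi/\gamma)\}$. Indeed this sector is starlike, $\Im\psi<0$ on it, and each boundary point is a limit of points along which $\Im\psi\to0$. We can take $K(z)=z^\theta$ with
$$\theta=\max\Big(\rho,\frac{1-\rho}2\Big).$$
Thus $(-z^\rho,\mu)$ is admissible if and only if $(z+\varphi_\mu(z))^\theta$ continues to a self-map of $\C^+$.

\subsubsection{}
Let $\Psi(w)=c+w^2/4$ with $c$ real, so that $\varphi(z)=-\sqrt{z-c}$ and $D=\C^+$. By \eqref{generic}, $\mu$ is admissible if and only if $H=F_\mu^{-1}$ continues to $\C^+$ and omits $[c,\infty)$. In that case
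$$F_{\mu_t}^{-1}=c+\big(\sqrt{H-c}-t/2\big)^2 .$$

This holds for every freely infinitely divisible $\mu$ supported in $(-\infty,c]$, for instance a semicircle law. Indeed, if $\zeta=H(z)\in\C^+$, then $z$ and $F_\mu(\zeta)$ are fixed points of the self-map $\zeta-\varphi_\mu$ of $\C^+$, so they coincide. If $H$ met $[c,\infty)$, it would take a value $x>c$ at some $z\in\C^+$. Then $F_\mu(\zeta_n)\to z$ for a sequence $\zeta_n\to x$, whereas $F_\mu$ is continuous and real at $x$.

It also holds for measures which are not freely infinitely divisible. Let $\lambda$ be the free multiplicative square of the standard Marchenko-Pastur law. Its moment series is the Fuss-Catalan series $M(x)=1+xM(x)^3$. The measure $\mu(dx)=x\lambda(dx)$ has Cauchy transform $M(1/z)-1$, whence $H(z)=(z+1)^3/z^2$. For $x\ge27/4$ the three roots of $H(z)=x$ are real, so $\mu$ is admissible with $c=27/4$. But $\varphi_\mu(z)=3+3/z+1/z^2$ is not a Nevanlinna function.

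\subsection{The possible initial distributions}
We now let $\varphi$ vary. The following description does not distinguish between $X$ and $-X$.

\begin{theorem}\label{initial}
A probability measure $\mu$ is the initial distribution of a nontrivial process of the second kind if and only if $F_\mu^{-1}=\Theta\circ k$ on a truncated cone, where $k$ is an analytic self-map of $\C^+$ with $k(iy)\to\infty$, and $\Theta$ is an analytic function on $\C^+$ whose derivative omits $[0,\infty)$. One can then take $\varphi=-\sqrt{\Theta'}\circ k\circ F_\mu$, with the square root in $\C^+$.
\end{theorem}

\begin{proof}
The condition is invariant under reflection, so for necessity we may assume \eqref{hdef}. By \ref{prim} we can choose the conformal map $R:\C^+\to D$ with $\Im R'\ge0$. Put $\Theta=\Psi\circ R$ and $k=R^{-1}\circ h$. Then $\Theta\circ k\circ F_\mu=\id$, and $\Theta'=R'\cdot\Psi'(R)$ has its argument in $(0,2\pi)$. Integrating the Nevanlinna representation of $R'$ shows that $\Im R$ is bounded on bounded subsets of $\C^+$, the logarithm having a bounded imaginary part. Since $\Im\Phi(iy)\to\infty$, we get $k(F_\mu(iy))=R^{-1}(\Phi(iy))\to\infty$. By Lindel\"of's theorem $k(iy)\to\infty$.

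For sufficiency put $r=\sqrt{\Theta'}$, $K=k\circ F_\mu$ and $\varphi=-r\circ K$. From $\Theta\circ K=\id$ we get $K'=1/\varphi^2$, and $K(iy)\to\infty$ by Lindel\"of's theorem. If $|\varphi(iy)|\sim ay$ with $a>0$, then $K(iy)$ would be bounded. Hence $\varphi(iy)/y\to0$. If $\varphi$ were constant, $K$ would be an affine self-map of $\C^+$, and $\Theta'(K)=1/K'$ would be positive. So $\varphi$ is not constant.

Let $R$ be a primitive of $r$. By \ref{prim}, $S_t=R^{-1}(R-t)$ is a self-map of $\C^+$ for $t\ge0$. As $(R\circ K)'=-1/\varphi$, equation \eqref{abel} gives $S_t\circ K\circ F_t=K$. The Nevanlinna functions $g_t=-r\circ S_t\circ k$ therefore satisfy \eqref{adm}.
\end{proof}

This is a representation, and we do not have an equivalent test in terms of the density of $\mu$. Section \ref{examples} gives concrete sufficient conditions, and here is a concrete obstruction.

\begin{proposition}
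Assume that for each $n$ there is $M_n$ such that $F_\mu$ continues analytically, with values in $\C^+$, to $\C^+\cup\{\Im z>-n,\ |\Re z|>M_n\}$. Then every process of the second kind starting from $\mu$ is trivial.
\end{proposition}

\begin{proof}
Otherwise, by symmetry, we may assume \eqref{hdef}. Then $\Phi=h\circ F_\mu$ continues to these domains, with values in $D$ and $\Psi\circ\Phi=\id$. In particular $\Im\Phi'<0$. So $\Im\Phi(z+s)$ is strictly decreasing in $s$ for large $s$, and it is positive when $z\in\C^+$. By Harnack's theorem it converges as $s\to+\infty$, locally uniformly on $\C$, to a harmonic function of $\Im z$. This limit is $a\Im z+b$ with $a,b\ge0$.

The starlike domain $\Psi(\C^+)\ne\C$ omits a half-line $z_0+\R_+$. Far out on this half-line $\Im\Phi\le0$, hence $a\Im z_0+b<0$ and $a>0$. It follows that $\Phi'(z+s)\to a$ and $\Re\Phi(z+s)\to+\infty$, locally uniformly. Thus $D$ contains points with any prescribed imaginary part and arbitrarily large real part. This gives $D=\C$, a contradiction.
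\end{proof}

The proposition applies to the symmetric free stable laws of index $1-\beta\in(0,1)$, for which $\varphi_\mu(z)=-i(-iz)^\beta$. Indeed, inverting $z+\varphi_\mu(z)$ near infinity in the sector $|\arg(-iz)|<3\pi/4$ gives $F_\mu(z)=z+i(-iz)^\beta(1+o(1))$. Its imaginary part tends to $+\infty$ at both ends of any horizontal strip.

\section{Multiplicative processes}

Processes with free multiplicative increments are defined as before, with $\boxtimes$ in place of $\boxplus$ and $\delta_1$ in place of $\delta_0$. We put $m_\mu(z)=\int\frac{z\xi}{1-z\xi}\mu(d\xi)$ and $\eta_\mu=m_\mu/(1+m_\mu)$. By \cite[Theorems 3.5 and 3.6]{B1} the transition kernels are encoded by analytic maps $F_{s,t}$ with $\eta_{\mu_t}=\eta_{\mu_s}\circ F_{s,t}$. Again the process is of the second kind if $F_{s,t}=F_{t-s}$.

\subsection{The circle}
For $\mu_0=\delta_1$ it is shown in \cite[Theorem 5.3]{B2} that all generators are constant. The criterion used there needs the mean of $\mu_0$ to be nonzero, so we argue directly.

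The function $\theta_\mu(z)=\eta_\mu(z)/z$ is bounded by $1$ on the unit disc, and $\theta_\mu(0)$ is the mean of $\mu$. It equals a constant $a$ exactly when $\mu$ has the moments $a^n$, $n\ge1$. The Haar measure corresponds to $a=0$. The subordination equations of \cite{BB2} give
\begin{equation}\label{circ}
F_{s,t}(z)=z\,\theta_{\mu_{s,t}}\big(z\,\theta_{\mu_s}(F_{s,t}(z))\big).
\end{equation}
This identity passes from measures of nonzero mean to all measures by continuity, since the Taylor coefficients of $F_{s,t}$ are polynomials in the moments.

\begin{theorem}
A process with free unitary increments is of the second kind if and only if there is a number $u$ with $\Re u\ge0$ such that
$$\int\xi^n\mu_{s,t}(d\xi)=e^{-nu(t-s)}\qquad(s<t),$$
for all $n\ge1$ when $\mu_0$ is not the Haar measure, and for $n=1$ when it is.
\end{theorem}

\begin{proof}
Assume that $F_{s,t}=F_{t-s}$. By \eqref{circ}, $F_t'(0)$ is the mean of $\mu_{s,s+t}$. It is continuous and multiplicative in $t$, so it equals $e^{-ut}$ with $\Re u\ge0$. If $\Re u=0$, the Schwarz lemma gives $F_t(z)=e^{-ut}z$. If $\Re u>0$, then $F_s\to0$ locally uniformly as $s\to\infty$, and so does $\theta_{\mu_s}$. By \eqref{circ} and the Schwarz lemma,
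$$|F_t(z)/z-e^{-ut}|\le2\,|\theta_{\mu_s}(F_t(z))|\quad\text{for all }s,$$
so $F_t(z)=e^{-ut}z$ in this case too.

If $\mu_0$ is not the Haar measure, then $\theta_{\mu_s}\not\equiv0$, and \eqref{circ} forces $\theta_{\mu_{s,t}}\equiv e^{-u(t-s)}$. Conversely, under the stated conditions either $\theta_{\mu_{s,t}}\equiv e^{-u(t-s)}$, or $\theta_{\mu_s}\equiv0$ and $\theta_{\mu_{s,t}}(0)=e^{-u(t-s)}$. In both cases \eqref{circ} gives $F_{s,t}(z)=e^{-u(t-s)}z$.
\end{proof}

\subsection{The positive half-line}

\subsubsection{}
As in \cite{B2} we use the coordinate $z=-e^w$, with $w$ in the strip $\cS=\{|\Im w|<\pi\}$. Let $\cS^\pm=\cS\cap\C^\pm$. Let $\cP$ be the set of analytic functions on $\cS$ which are real on $\R$ and have nonnegative imaginary part on $\cS^+$. A nonconstant $g\in\cP$ satisfies $\Im g>0$ on $\cS^+$ and $g'>0$ on $\R$. Rogosinski's inequality for typically real functions \cite[section 2.8]{D} gives constants $C_n$ such that
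\begin{equation}\label{rog}
|g^{(n)}(x)|\le C_n\,g'(x),\qquad g\in\cP,\ x\in\R,\ n\ge2.
\end{equation}
It also shows that a subset of $\cP$ is locally bounded if $g(x)$ and $g'(x)$ are bounded on it for one real $x$.

For a probability measure $\mu\ne\delta_0$ on $\R_+$, the function $L_\mu(w)=\log(-\eta_\mu(-e^w))$ is a self-map of $\cS$ belonging to $\cP$. It maps $\R$ onto $(-\infty,w_\mu)$, where $w_\mu=\log(\mu(\{0\})^{-1}-1)$ is finite exactly when $\mu$ has an atom at $0$.

In this coordinate, \cite[Theorem 4.6.2]{B1} (see \cite[Theorem 5.5]{B2}) reads as follows. A process of the second kind has a generator $v\in\cP$, with $\partial_tF_t+v(F_t)=0$ on $\cS$. The pair $(v,\mu)$ comes from such a process with $\mu_0=\mu$ if and only if there are $g_t\in\cP$ with
\begin{equation}\label{admx}
g_t\circ L_\mu\circ F_t=v,\qquad t\ge0.
\end{equation}
The case $t=0$ follows from the others by compactness. We again call such a pair admissible. In \ref{zero}--\ref{atom} we assume that $(v,\mu)$ is admissible with $v$ nonconstant, and we put $f_t=g_t\circ L_\mu\in\cP$.

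\subsubsection{}\label{zero}
Suppose that $v$ has a zero $\omega$, necessarily real, and let $\lambda=v'(\omega)>0$. Let $\sigma$ be the solution of $v\sigma'=\lambda\sigma$ near $\omega$ with $\sigma'(\omega)=1$. It is real on $\R$ and $\sigma\circ F_t=e^{-\lambda t}\sigma$. The function $Q=v\circ\sigma^{-1}$ satisfies $Q(\zeta)=f_t(\sigma^{-1}(e^{-\lambda t}\zeta))$ near $0$. Letting $t\to\infty$ extends $Q$ to an entire function with $\Im Q(\zeta)\,\Im\zeta\ge0$. Such a function is affine. Thus $v=\lambda\sigma$ and $\sigma'=1$, so that $v(w)=\lambda(w-\omega)$.

For this generator $F_t(w)=\omega+e^{-\lambda t}(w-\omega)$, and \eqref{admx} reads $g_t=\lambda e^{\lambda t}(L_\mu^{-1}-\omega)$. It holds if and only if $L_\mu^{-1}$ continues to an element of $\cP$.

\subsubsection{}\label{nozero}
Let $\cB_\times$ be the set of univalent functions $\Psi$ on a strip $\cT=\{|\Im w|<a\}$ with the following properties: $\Psi$ is real on $\R$, $\Psi(\cT)\supset\cS$, and $\psi=-\Psi'$ has positive imaginary part on the half $\cT_+$ of $\cT$ where $\Im\Psi>0$. This may be the upper or the lower half. We write $\Phi$ for the restriction of $\Psi^{-1}$ to $\cS$. These are, up to signs, the maps of \cite[section 5.2]{B2}. We show that if $v$ has no zero, then $v=\psi\circ\Phi$ for some $\Psi\in\cB_\times$.

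Let $\Phi$ be a primitive of $-1/v$ which is real on $\R$. It satisfies \eqref{abel} and is univalent on $\cS^+$. Hence $\Phi(\cS^+)$ does not meet $\Phi(\R)$, for otherwise a neighbourhood of a point of $\cS^+$ and an upper half-neighbourhood of a real point would have overlapping images. Both sets are stable under right translations, so $\Phi(\cS^+)$ does not meet $\R$. By symmetry $\Phi$ is univalent on $\cS$.

As in \ref{toPsi}, the formula $\psi(\Phi(w)-t)=f_t(w)$ now defines $\psi$ on a set $\cT$ which is a symmetric strip or the plane. This function is real on $\R$, and $\Im\psi>0$ on the half $\cT_+$ containing $\Phi(\cS^+)$. Let $\Psi$ be the primitive of $-\psi$ with $\Psi\circ\Phi=\id$. The interval $\Phi(\R)$ has no finite endpoint, since $\Psi$ would be unbounded there. So $\Psi$ is a bijection of $\R$, and $\psi=v\circ\Psi$ has no real zero. If $\cT$ were the plane, $\psi$ would be affine and nonconstant, and would have a real zero. Hence $\cT$ is a strip. The argument used for $\Phi$ shows that $\Psi(\cT_+)$ does not meet $\Psi(\R)=\R$. Therefore $\Psi$ is univalent and $\Psi\in\cB_\times$.

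\subsubsection{}\label{hx}
Let $D$ be the maximal starlike domain of $-\psi:\cT_+\to\C^-$. Since $\psi$ is real on $\R$, the domain $D$ lies in the same half-plane as $\cT_+$. There is no real period, because $\psi=v\circ\Psi$ is strictly monotone on $\R$. If there were a nonreal period $c$, we could take it in the half-plane of $D$. Then $x+c\in D$ for very negative real $x$, and $\psi(x+c)=\psi(x)$ would be real, which is impossible.

We have $g_t\circ L_\mu=\psi(\Phi-t)$. So Lemma \ref{cont} applies to $-\psi$ and $-g_t$ with $U=\cS^+$, and gives an analytic map
\begin{equation}\label{hdefx}
h:\cS^+\to D\quad\text{with}\quad h\circ L_\mu=\Phi\ \text{ on }\cS^+.
\end{equation}
Any such $h$ continues analytically across $(-\infty,w_\mu)$, as $\Phi\circ L_\mu^{-1}$, and maps this interval onto $\R$.

\subsubsection{}\label{atom}
Suppose in addition that $w_\mu<\infty$. The map $t\mapsto g_t\in\cP$ is continuous, by Vitali's theorem, and \eqref{transport} holds on $(-\infty,w_\mu)$. Since $g_s'>0$ on $\R$, the function $A=-1/h'$ continues to a real analytic function on $\R$, and
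\begin{equation}\label{Aeq}
g_t-g_0=A\int_0^tg_s'\,ds\quad\text{on }\R.
\end{equation}
As $h$ is unbounded near $w_\mu$, we have $A(w_\mu)=0$. If this zero had order $n\ge2$, then \eqref{Aeq} would give
$$g_t'(w_\mu)=g_0'(w_\mu),\qquad g_t^{(n)}(w_\mu)=g_0^{(n)}(w_\mu)+tA^{(n)}(w_\mu)\,g_0'(w_\mu),$$
contradicting \eqref{rog} for large $t$. So $\kappa=-A'(w_\mu)\ne0$, and \eqref{Aeq} gives $g_t'(w_\mu)=e^{-\kappa t}g_0'(w_\mu)$.

The function $A$ has no other real zero $x_1$. Indeed $g_t(x_1)-g_t(w_\mu)$ would be independent of $t$, whereas by \eqref{rog} with $n=2$ its modulus is comparable to $g_t'(w_\mu)$, uniformly in $t$.

The function $k=e^{\kappa h}$ solves $k'=-\kappa k/A$. The only real singularity of $-\kappa/A$ is a simple pole at $w_\mu$, with residue $1$. Thus $k$ continues to a real analytic function on $\R$, with $k(w_\mu)=0$ and $k'\ne0$ everywhere. Put $Q=g_0\circ k^{-1}$ on $k(\R)$. Then $\psi(x)=Q(e^{\kappa x})$ for real $x$, and $g_t=Q(e^{-\kappa t}k)$ near $w_\mu$. If $\kappa<0$, this last identity shows, as in \ref{zero}, that $Q$ is affine. We have proved the following property.
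\begin{enumerate}
\item[(A)] For some real $\kappa\ne0$, the function $k=e^{\kappa h}$ continues from $(-\infty,w_\mu)$ to a real analytic function on $\R$ with a simple zero at $w_\mu$. Moreover $\psi(x)=Q(e^{\kappa x})$ on $\R$, where $Q$ is real analytic on $k(\R)$, and is affine if $\kappa<0$.
\end{enumerate}

\subsubsection{}
These necessary conditions are also sufficient.

\begin{theorem}
Let $v\in\cP$ and let $\mu\ne\delta_0$ be a probability measure on $\R_+$. The pair $(v,\mu)$ is admissible if and only if one of the following holds.
\begin{enumerate}
\item $v$ is constant.
\item $v(w)=\lambda(w-\omega)$ with $\lambda>0$ and $\omega\in\R$, and $L_\mu^{-1}$ continues to an element of $\cP$.
\item $v=\psi\circ\Phi$ for some $\Psi\in\cB_\times$, there is a map $h$ as in \eqref{hdefx}, and either $\mu(\{0\})=0$ or {\rm(A)} holds.
\end{enumerate}
In the last case $L_{\mu_t}^{-1}=\Psi(h-t)$.
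\end{theorem}

\begin{proof}
Only the sufficiency of (3) remains to be checked. The function $g_t=\psi(h-t)$ maps $\cS^+$ to $\C^+$, and it is real analytic on $(-\infty,w_\mu)$. If $w_\mu<\infty$, it equals $Q(e^{-\kappa t}k)$ on this interval. This expression is real analytic on all of $\R$: for $\kappa<0$ because $Q$ is affine, and for $\kappa>0$ because $k(\R)$ is an interval containing $0$. By reflection $g_t\in\cP$. Then \eqref{admx} and the formula for $L_{\mu_t}^{-1}$ follow from \eqref{abel}, as in \ref{toh}.
\end{proof}

Atoms do occur. Take $\Psi(w)=-w+\log(1+e^{-w})$ on $\cT=\cS$, so that $\psi(w)=1+1/(1+e^w)$ and $\cT_+=\cS^-$. We have $|\Im\Psi(w)|\ge|\Im w|$, and $\Psi$ tends to infinity at both ends of the strip. Hence $\Psi(\cS)\supset\cS$ and $\Psi\in\cB_\times$. Let
$$\mu=\frac12\delta_0+\frac{1_{(0,4)}(x)\,dx}{2\pi\sqrt{x(4-x)}},\qquad\text{for which}\quad\eta_\mu^{-1}(z)=\frac z{(1+z)^2}.$$
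Then \eqref{hdefx} holds with $h(w)=\log(e^{-w}-1)$, and (A) holds with $\kappa=1$, $Q(\zeta)=1+1/(1+\zeta)$ and $k(\R)=(-1,\infty)$. The resulting process of the second kind has marginals given by
$$\eta_{\mu_t}^{-1}(z)=\frac{e^tz\,\big(1-(e^t-1)z\big)}{(1+z)^2}.$$

\end{document}
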